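\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\title{The Jordan--H\"older index and abelian quotients of commensurators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\AComm}{\mathrm{AComm}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\ZS}{\Z^{(\mathcal{FS})}}
\newcommand{\ind}[2]{\langle #1 : #2 \rangle}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

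\begin{document}

\begin{abstract}
We give short proofs of two theorems of Le Boudec: the commensurator of a cocompact lattice in the automorphism group of a regular tree maps onto a free abelian group of infinite rank, and for a non-abelian free group $F$ of finite rank, $\Comm(F)/\AComm(F)$ is free abelian of infinite rank. Both proofs rest on a refinement of the index that records composition factors and is defined for every finite index subgroup, subnormal or not. The proof of the second theorem extends to surface groups, which answers a question of Le Boudec.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Commensurators of tree lattices}

Let $T$ be the regular tree of degree $k \geq 3$, and let $G = \Aut(T)$. A cocompact lattice of $G$ is a subgroup $\Gamma$ acting with finite vertex stabilizers and finitely many orbits of vertices. Its \textbf{commensurator} $\Comm_G(\Gamma)$ is the group of all $g \in G$ for which $\Gamma \cap g\Gamma g^{-1}$ has finite index in both $\Gamma$ and $g \Gamma g^{-1}$. By work of Leighton and Bass--Kulkarni, this group is dense in $G$ and its conjugacy class is independent of $\Gamma$ \cite{Leighton,BK}. Lubotzky--Mozes--Zimmer asked whether its type preserving subgroup, which has index two, is simple \cite{LMZ}. Caprace proved that it has a smallest non-trivial normal subgroup, and that this subgroup is simple \cite{Caprace}. The question was recently given a negative answer by Le Boudec.

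\begin{MainTheorem}[{\cite[Theorem 1]{LB}}] \label{thm-tree}
For every cocompact lattice $\Gamma$ of $G = \Aut(T)$, some proper quotient of $\Comm_G(\Gamma)$ is free abelian of infinite rank. Consequently no finite index subgroup of $\Comm_G(\Gamma)$ is simple.
\end{MainTheorem}

\subsection{Abstract commensurators of free groups and surface groups}

The isomorphisms between finite index subgroups of a group $\Gamma$, taken up to restriction, form the \textbf{abstract commensurator} $\Comm(\Gamma)$. The automorphisms of finite index subgroups generate a subgroup $\AComm(\Gamma)$, which is normal when $\Gamma$ is finitely generated. Barnea, Ershov, Le Boudec, Reid, Vannacci and Weigel showed that it has infinite index when $\Gamma$ is a non-abelian free group of finite rank \cite[Theorem A]{BELRVW}. The other main result of \cite{LB} determines the quotient.

\begin{MainTheorem}[{\cite[Theorem 2]{LB}}] \label{thm-free}
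If $F$ is a non-abelian free group of finite rank, then $\Comm(F)/\AComm(F)$ is free abelian of infinite rank.
\end{MainTheorem}

Every non-trivial normal subgroup of $\Comm(F)$ contains $\AComm(F)$ by \cite[Theorem A]{BELRVW}, so it follows, as in \cite{LB}, that all proper quotients of $\Comm(F)$ are abelian.

The purpose of this note is to give simpler proofs of Theorems \ref{thm-tree} and \ref{thm-free}. Combined with a theorem of Dunfield--Thurston, the second proof also gives the following result, which was left open in \cite[\S 3.3]{LB}.

\begin{MainTheorem} \label{thm-surface}
If $\Gamma$ is the fundamental group of a closed orientable surface of genus at least two, then $\Comm(\Gamma)/\AComm(\Gamma)$ is free abelian of infinite rank.
\end{MainTheorem}

\subsection{Approach and outline}

Building on an idea from \cite{BELRVW}, Le Boudec defines a homomorphism $d^\Gamma$ on $\Comm(\Gamma)$ by restricting an isomorphism until its domain and range are subnormal in $\Gamma$, and then comparing their composition factors. We use the same homomorphism, but obtain it differently. In Section \ref{sec-comm} we attach to an \emph{arbitrary} finite index subgroup the composition factors of the permutation group induced on its cosets, minus those of a point stabilizer. This difference behaves like an index, and $d^\Gamma$ arises from it just as the modular function of a totally disconnected group arises from the usual index. Subnormal representatives are not needed, and $d^\Gamma$ can be evaluated on whichever representative is at hand.

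Section \ref{sec-free} proves Theorem \ref{thm-free}, together with the descriptions of the image and kernel of $d^F$ given in \cite{LB}. There the kernel is found by classifying subnormal subgroups up to conjugacy in $\AComm(F)$. This takes a descending chain construction, an induction that reorders composition factors, and an induction on the composition length. We replace that classification by the direct construction of a left inverse to the map induced by $d^F$ on $\Comm(F)/\AComm(F)$. The point is that cyclic covers contribute nothing to this quotient, so they can be used freely to raise the rank. As in \cite{LB} we use Gilman's transitivity result in large rank \cite{Gilman}; a crude form suffices, and we prove it. We do not use the $2$-generation of finite simple groups, so the classification plays no role in Theorems \ref{thm-tree} and \ref{thm-free}.

Section \ref{sec-tree} proves Theorem \ref{thm-tree}, and can be read directly after Section \ref{sec-comm}. Producing elements of the commensurator by recoloring a finite graph is an idea of Lubotzky--Mozes--Zimmer \cite[\S 2]{LMZ}. Taking the graph to be a path, with one dihedral and one symmetric coloring, is an idea of Le Boudec \cite[\S 4.2]{LB}. Here the value of the homomorphism is read off from these two permutation groups, so the intersections of normal cores and the index estimates of \cite{LB} disappear. We also do without local permutations of tree automorphisms, and without the theorem of Leighton and Bass--Kulkarni.

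\section{Abstract commensurators} \label{sec-comm}

\subsection{Preliminaries}

By a \textbf{virtual isomorphism} of $\Gamma$ we mean an isomorphism $\varphi : A \to B$, where $A$ and $B$ have finite index in $\Gamma$. Two of them represent the same element of $\Comm(\Gamma)$ when they have a common restriction to a finite index subgroup. After restriction, any two elements have representatives of the form $\varphi : A \to B$ and $\psi : B \to C$, and their product is represented by $\psi \circ \varphi$. If $\Gamma \leq G$, conjugation defines a homomorphism $\Comm_G(\Gamma) \to \Comm(\Gamma)$.

Let $\ZS$ be the free abelian group on the isomorphism classes of finite simple groups. For a finite group $H$, write $[H] \in \ZS$ for the sum of its composition factors, with multiplicity. By the Jordan--H\"older theorem this is well defined, and $[H] = [K] + [H/K]$ whenever $K \lhd H$.

\subsection{The Jordan--H\"older index and the homomorphism $d^\Gamma$}

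\begin{Definition} \label{def-index}
Let $B$ be a finite index subgroup of a group $A$. The \textbf{Jordan--H\"older index} of $B$ in $A$ is
\[ \ind{A}{B} = [A/N] - [B/N] \in \ZS, \]
where $N$ is any finite index normal subgroup of $A$ contained in $B$.
\end{Definition}

Replacing $N$ by a smaller such subgroup $N'$ adds $[N/N']$ to both terms. Since any two choices contain a third, $\ind{A}{B}$ does not depend on $N$. In particular it depends only on the isomorphism type of the pair $(A,B)$. For finite index subgroups $C \leq B \leq A$ we have
\begin{equation} \label{eq-tower}
\ind{A}{C} = \ind{A}{B} + \ind{B}{C},
\end{equation}
as one sees by computing all three terms with the same $N$.

\begin{Proposition} \label{prop-hom}
For every group $\Gamma$ there is a homomorphism $d^\Gamma : \Comm(\Gamma) \to \ZS$ such that
\[ d^\Gamma(c) = \ind{\Gamma}{B} - \ind{\Gamma}{A} \]
for every representative $\varphi : A \to B$ of $c$. It vanishes on $\AComm(\Gamma)$.
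\end{Proposition}

\begin{proof}
By \eqref{eq-tower}, restricting $\varphi$ to a finite index subgroup $A'$ adds the same quantity $\ind{B}{\varphi(A')} = \ind{A}{A'}$ to both terms. So $d^\Gamma$ is well defined. For a composition $A \to B \to C$ the differences telescope, so $d^\Gamma$ is a homomorphism. Finally the difference is zero when $A = B$.
\end{proof}

\begin{Remark}
If $B \lhd A$ then $\ind{A}{B} = [A/B]$. Hence by \eqref{eq-tower}, the Jordan--H\"older index of a subnormal subgroup is the sum of the factors of a composition series joining it to the ambient group. Thus $d^\Gamma$ is the homomorphism of \cite[\S 2.2]{LB}.
\end{Remark}

\section{The abstract commensurator of a free group} \label{sec-free}

In this section $F$ is a non-abelian free group of finite rank, and \emph{all subgroups of $F$ under consideration have finite index}. A subgroup of index $n$ is free of rank $1 + n(\operatorname{rk} F - 1)$. Therefore:
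\begin{enumerate}
\item[(a)] two subgroups are isomorphic exactly when their indices agree;
\item[(b)] every subgroup maps onto $\Z$, and every finite group is a quotient of some subgroup.
\end{enumerate}
Theorem \ref{thm-free} is the combination of Proposition \ref{prop-image} and Theorem \ref{thm-kernel} below.

\subsection{The image of $d^F$}

Let $\pi : \ZS \to \Q^\times_{>0}$ be the homomorphism with $\pi([S]) = |S|$ for $S$ simple. Then $\pi(\ind{A}{B})$ is the usual index $(A:B)$. The following is proved as in \cite[\S 3.1]{LB}, with (b) in place of $2$-generation.

\begin{Proposition} \label{prop-image}
The image of $d^F$ is $\ker \pi$. This group is free abelian of infinite rank, with basis the elements $[S] - [\Z/|S|\Z]$ for $S$ non-abelian finite simple.
\end{Proposition}

\begin{proof}
These elements lie in $\ker \pi$ and are independent. Modulo their span, an element of $\ker \pi$ is a combination of groups of prime order, and this combination is zero by unique factorization. So they form a basis, which is infinite because of the alternating groups.

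By (a) the image of $d^F$ lies in $\ker \pi$. Given $S$, use (b) to find a subgroup $A$ and $B, B' \lhd A$ with $A/B \simeq \Z/|S|\Z$ and $A/B' \simeq S$. By (a) there is an isomorphism $B \to B'$, and by \eqref{eq-tower} its image under $d^F$ is $[S] - [\Z/|S|\Z]$.
\end{proof}

\subsection{The kernel of $d^F$}

The first case of the next lemma is classical, and the second is a weak form of a result of Gilman \cite{Gilman}.

\begin{Lemma} \label{lem-nielsen}
Let $A$ be a free group of finite rank $r$, and $f : A \to H$ an epimorphism onto a finite group. If $H$ is cyclic, or if $r \geq 2|H|$, then the isomorphism type of the pair $(A, \ker f)$ depends only on $r$ and $H$.
\end{Lemma}

\begin{proof}
Put $m = |H|$. We modify a basis $x_1, \ldots, x_r$ of $A$ by reordering it and by multiplying one element by a word in the others.

If $H = \Z/m\Z$, lift the $f(x_i)$ to integers and run Euclid's algorithm. This gives a basis with $f(x_i) = 0$ for $i > 1$. Then $f(x_1)$ generates $H$, so $\ker f$ consists of the words whose exponent sum in $x_1$ is divisible by $m$.

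If $r \geq 2m$, fix a list $h_1, \ldots, h_m$ of the elements of $H$. As $f$ takes at most $m$ values on the basis, we can reorder so that the $f(x_i)$ with $i > m$ generate $H$. Use these $x_i$ to arrange $f(x_j) = h_j$ for $j \leq m$. Then use $x_1, \ldots, x_m$ to arrange $f(x_i) = 1$ for $i > m$. In the resulting basis, $f$ depends only on $r$ and the list.
\end{proof}

We recall why $\AComm(F)$ is normal in $\Comm(F)$ (see \cite[Lemma 2.22]{BELRVW}). Let $\alpha$ be an automorphism of a subgroup $A$, and let $\varphi$ be a virtual isomorphism. Being finitely generated, $A$ has a characteristic finite index subgroup $K$ inside the domain of $\varphi$. Then $\varphi \alpha \varphi^{-1}$ restricts to an automorphism of $\varphi(K)$.

Let $Q = \Comm(F)/\AComm(F)$, and write $\overline{\varphi} \in Q$ for the class of a virtual isomorphism $\varphi$. Fix an epimorphism $F \to \Z$, and let $E_n$ be the preimage of $n\Z$. For a subgroup $A$ of index $n$, let $t(A) \in Q$ be the class of an isomorphism $E_n \to A$. One exists by (a), and any two differ by an automorphism of $E_n$, so $t(A)$ is well defined. It follows that $t(E_n) = 1$, and that
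\begin{equation} \label{eq-t}
t(\varphi(A)) = \overline{\varphi} \, t(A)
\end{equation}
for every virtual isomorphism $\varphi$ defined on $A$. For $B \leq A$ put
\[ q(A,B) = t(A)^{-1} t(B). \]
By \eqref{eq-t}, this element depends only on the isomorphism type of the pair $(A,B)$. For $C \leq B \leq A$ we have
\begin{equation} \label{eq-q}
q(A,C) = q(A,B) \, q(B,C).
\end{equation}

\begin{Lemma} \label{lem-key}
Suppose $B \lhd A$.
\begin{enumerate}
\item If $A/B$ is cyclic, then $q(A,B) = 1$.
\item If $A/B$ is simple, then $q(A,B)$ depends only on the isomorphism class of $A/B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $n = (F:A)$ and $m = (A:B)$. By Lemma \ref{lem-nielsen} the pair $(A,B)$ is isomorphic to $(E_n, E_{nm})$, and $q(E_n,E_{nm}) = 1$.

(2) By (1) we may assume that $S = A/B$ is non-abelian. For any $m \geq 1$, (b) provides $C \lhd A$ with $A/C$ cyclic of order $m$. Since $S$ has no non-trivial cyclic quotient, $BC = A$. So $C/(B \cap C) \simeq S$, and $B/(B \cap C)$ is cyclic. Now (1) and \eqref{eq-q} give
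\[ q(A,B) = q(A, B \cap C) = q(C, B \cap C). \]
Let $(A',B')$ be another pair with quotient $S$. Apply this construction to the two pairs, with $m = \ell \, (F:A')$ and $m' = \ell \, (F:A)$ respectively, where $\ell = 2|S|$. The resulting subgroups $C$ and $C'$ have the same index in $F$, which is at least $\ell$. Hence they have the same rank, which is at least $2|S|$. By Lemma \ref{lem-nielsen} the pairs $(C, B \cap C)$ and $(C', B' \cap C')$ are isomorphic, so $q(A,B) = q(A',B')$.
\end{proof}

\begin{Theorem} \label{thm-kernel}
There is a homomorphism $\sigma : \ZS \to Q$ such that $\sigma \circ d^F$ is the quotient map $\Comm(F) \to Q$. Consequently $\ker d^F = \AComm(F)$.
\end{Theorem}

\begin{proof}
By (b) every finite simple group $S$ occurs as a quotient $A/B$. Let $q_S = q(A,B)$, which is well defined by Lemma \ref{lem-key}. Applying \eqref{eq-q} in two ways to a pair with quotient $S \times S'$ gives $q_S q_{S'} = q_{S'} q_S$. So $[S] \mapsto q_S$ extends to a homomorphism $\sigma : \ZS \to Q$.

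If $N \lhd A$, applying \eqref{eq-q} along a composition series of $A/N$ gives $q(A,N) = \sigma([A/N])$. For any subgroup $A$, choose $N \lhd F$ contained in $A$. Since $t(F) = 1$, we get
\[ t(A) = q(F,N) \, q(A,N)^{-1} = \sigma(\ind{F}{A}). \]
If $\varphi : A \to B$ represents $c \in \Comm(F)$, then \eqref{eq-t} yields $\overline{\varphi} = t(B) t(A)^{-1} = \sigma(d^F(c))$. This proves the first claim, and hence $\ker d^F \leq \AComm(F)$. Proposition \ref{prop-hom} gives the reverse inclusion.
\end{proof}

\subsection{The case of surface groups}

Let $\Sigma$ be a closed oriented surface and $S$ a non-abelian finite simple group. An epimorphism $f : \pi_1(\Sigma) \to S$ has a class $f_*[\Sigma] \in H_2(S;\Z)$. This class obstructs the analogue of Lemma \ref{lem-nielsen}, which is the difficulty pointed out in \cite[\S 3.3]{LB}. Dunfield--Thurston proved that once the genus is large enough in terms of $S$, its image in $H_2(S;\Z)/\Out(S)$ is a complete invariant of $f$ up to mapping classes and $\Aut(S)$ \cite[Theorem 1.3 and \S 6]{DT}. In particular, in large genus the kernels of the epimorphisms of class zero form a single $\Aut(\pi_1(\Sigma))$-orbit. This is enough, because cyclic covers kill the class.

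\begin{proof}[Proof of Theorem \ref{thm-surface}]
We check that Proposition \ref{prop-image} and Theorem \ref{thm-kernel} hold with $\Gamma$ in place of $F$. If $\Gamma$ has genus $g$, a subgroup of index $n$ is a surface group of genus $1 + n(g-1)$, and maps onto a free group of that rank. So (a) and (b) hold. As $\Gamma$ is finitely generated, it only remains to replace the two uses of Lemma \ref{lem-nielsen} in the proof of Lemma \ref{lem-key}.

For part (1), let $A$ have genus $h$. Its abelianization is $\Z^{2h}$, so the kernel of an epimorphism $A \to \Z/m\Z$ has the form $u^{-1}(m\Z)$ for an epimorphism $u : A \to \Z$. These $u$ form a single $\Aut(A)$-orbit, since every element of $\mathrm{Sp}(2h,\Z)$ is induced by a homeomorphism and $\mathrm{Sp}(2h,\Z)$ is transitive on primitive vectors \cite[Chapter 6]{FM}. So again $(A,B) \simeq (E_n,E_{nm})$.

For part (2), take $\ell$ to be a large multiple of $|S|$. Restricting $f : A \to S$ to the subgroup $C$ of index $m$ multiplies its class by $m$. Since $|S|$ divides $m$ and annihilates $H_2(S;\Z)$, the epimorphism $C \to S$ has class zero. So does $C' \to S$. The groups $C$ and $C'$ have the same genus, which is at least $\ell$, so $(C, B \cap C) \simeq (C', B' \cap C')$ by the theorem of Dunfield--Thurston.
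\end{proof}

\section{The commensurator of a tree lattice} \label{sec-tree}

\subsection{Preliminaries}

We consider connected unoriented graphs with exactly $k$ edges at each vertex. Multiple edges and loops are allowed, and \emph{a loop counts once} at its vertex. A \textbf{coloring} labels the edges by $1, \ldots, k$ so that each color occurs once at each vertex. Let
\[ W = \langle a_1, \ldots, a_k \mid a_1^2 = \cdots = a_k^2 = 1 \rangle. \]
A coloring defines a transitive right action of $W$ on the vertices: $x \cdot a_i$ is the other end of the edge of color $i$ at $x$, or $x$ itself if that edge is a loop.

The following reduction is well known. The use of edge colorings to compare regular graphs goes back to Angluin--Gardiner \cite{AG}.

\begin{Lemma} \label{lem-reduction}
Given a cocompact lattice $\Gamma$ of $G$, one can identify $T$ with the Cayley graph of $W$ so that $\Comm_G(\Gamma) = \Comm_G(W)$, where $W$ acts by left multiplication.
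\end{Lemma}

\begin{proof}
The type preserving subgroup of $\Gamma$ is the fundamental group of a finite graph of finite groups, so it has a free subgroup $\Lambda$ of finite index \cite[II.2.6, Proposition 11]{Serre}. Then $\Lambda$ acts freely, and $\Lambda \backslash T$ is a finite $k$-regular bipartite graph. Every such graph has a coloring, by K\"onig's theorem \cite{Konig}. Lift it to $T$. Reading colors along geodesics from a base vertex identifies $T$ with the Cayley graph of $W$, and $W$ with the group of color preserving automorphisms. So $\Lambda \leq W$, with finite index because $\Lambda \backslash T$ is finite. Hence $\Gamma$, $\Lambda$ and $W$ have the same commensurator.
\end{proof}

We fix this identification. The next lemma is the recoloring principle of \cite[\S 2]{LMZ}, with loops allowed as in \cite[\S 4.1]{LB}. It holds because the tree of reduced walks in a graph does not depend on a coloring.

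\begin{Lemma} \label{lem-recolor}
Let $x$ be a vertex of a finite graph $X$, and let $A, B \leq W$ be the stabilizers of $x$ for the actions defined by two colorings of $X$. Then $gAg^{-1} = B$ for some $g \in \Comm_G(W)$.
\end{Lemma}

\begin{proof}
View a walk from $x$ as a sequence of edges, and call it reduced if no edge, loops included, occurs twice in a row. Let $\widetilde{X}$ be the tree of reduced walks from $x$, each being joined to its reduced extensions by one edge. A closed reduced walk $p$ acts on $\widetilde{X}$ by sending $u$ to the concatenation $pu$, with pairs of equal consecutive edges successively cancelled. Let $P$ be the set of these transformations.

Given a coloring, reading colors is a bijection from walks starting at $x$ to words in $a_1, \ldots, a_k$. Two consecutive edges are equal exactly when their colors are, and the walk corresponding to $w$ ends at $x \cdot w$. So we obtain an isomorphism $\widetilde{X} \to T$ that carries $P$ to the stabilizer of $x$ in $W$, acting by left multiplication. If $\theta_1, \theta_2$ are the isomorphisms given by the two colorings, then $g = \theta_2 \theta_1^{-1}$ satisfies $gAg^{-1} = B$. It commensurates $W$ because $A$ and $B$ have finite index in $W$.
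\end{proof}

\subsection{Proof of Theorem \ref{thm-tree}}

Let $L \leq \ZS$ be the free abelian group with basis $u_n = [\Alt(n)]$, $n \geq 5$, and put $u_4 = 0$. Let $\rho : \ZS \to L$ be the projection killing all other simple groups. Then $\rho([H]) = 0$ for $H$ solvable, and $\rho([\Sym(n)]) = u_n$ for $n \geq 4$. By Lemma \ref{lem-reduction} we may assume $\Gamma = W$. We show that the composition
\[ \Phi : \Comm_G(W) \longrightarrow \Comm(W) \xrightarrow{\ d^W\ } \ZS \xrightarrow{\ \rho\ } L \]
is surjective.

Fix $n \geq 5$. Let $X$ be the path with vertices $1, \ldots, n$, with loops added so that there are $k$ edges at each vertex. Color the successive edges of the path in the two ways
\[ 1,2,1,2,1,\ldots \qquad \text{and} \qquad 3,2,1,2,1,\ldots, \]
which differ only at the first edge. In each case give the loops at each vertex the remaining colors. Let $A$ and $B$ be the respective stabilizers in $W$ of the vertex $1$. We compute $\ind{W}{A}$ and $\ind{W}{B}$ by taking for $N$, in Definition \ref{def-index}, the kernel of the corresponding action.

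In the first action only $a_1$ and $a_2$ act non-trivially. The image of $W$ is therefore dihedral, so it and its subgroups are solvable. Thus $\rho(\ind{W}{A}) = 0$.

In the second action $a_3$ is the transposition $(1\ 2)$, while $\langle a_1, a_2 \rangle$ fixes $1$ and is transitive on $\{2, \ldots, n\}$. The image of $W$ therefore contains every transposition $(1\ j)$. So it is $\Sym(n)$, with point stabilizer $\Sym(n-1)$. Thus $\rho(\ind{W}{B}) = u_n - u_{n-1}$.

Lemma \ref{lem-recolor} gives $g_n \in \Comm_G(W)$ conjugating $A$ to $B$, and Proposition \ref{prop-hom} gives
\[ \Phi(g_n) = u_n - u_{n-1}. \]
Hence $\Phi(g_5 g_6 \cdots g_n) = u_n$ for all $n \geq 5$, and $\Phi$ is surjective. Its kernel contains $W$, which acts on itself by automorphisms, so the quotient $L$ is proper. Finally, a finite index subgroup of $\Comm_G(W)$ maps onto a finite index subgroup of $L$, hence onto $\Z$, and so is not simple. \qed

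\end{document}
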